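\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Ramsey numbers of long even cycles versus books:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The book $B_n^{(k)}$ is the join of a clique of order $k$ and an independent set of order $n$. Lin and Song (2025) stated a three-part formula for the Ramsey number $R(C_m,B_n^{(k)})$, for fixed $k\ge3$ and even $m=\Omega(n^{9/10})$. We show that its second and third parts are false as stated. We prove a single corrected formula, which contains their first part, covers all of their parameters, and holds already for $m=\Omega(n^{2/3})$. One term of the formula, an integer between $1$ and $k$, is defined by an extremal problem on weighted forests, and we evaluate it in several ranges. The proof quotes only two classical theorems on cycles.
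\end{abstract}

\section{Introduction}

A graph is an $(H_1,H_2)$-\emph{Ramsey graph} if it has no copy of $H_1$ and its complement has no copy of $H_2$. The Ramsey number $R(H_1,H_2)$ is the least $N$ for which no such graph has $N$ vertices. We study
\[
g_k=R(C_m,B_n^{(k)}),
\]
where $C_m$ is a cycle of even length $m$, and the book $B_n^{(k)}$ is the join of $K_k$ and $n$ independent vertices. Throughout, $t\ge2$ and the integers $p,q,\sigma$ are given by
\begin{equation}\label{par}
(t-1)(m-1)\le n-1<t(m-1),\qquad n-1=tp+q,\quad 0\le q<t,\qquad \sigma=m-p\ge2.
\end{equation}

Allen, \L uczak, Polcyn, and Zhang \cite{ALPZ} proved that $g_1=\max\{t(m-1)+1,\,n+p+1\}$ when $m\ge ct^9$ for a constant $c$. Hu, Lin, \L uczak, Ning, and Peng \cite{HLLNP} then determined $g_2$. For $k\ge3$ and $m\ge c(t+k)^9$, Lin and Song \cite[Theorem 1.3]{LS} stated the following.

\begin{itemize}
\item[(A)] If $\sigma>k$, then $g_k=\max\{(t+k-1)(m-1)+1,\,n+kp+k\}$.
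\item[(B)] If $\lceil k/2\rceil+1\le\sigma\le k$, then $g_k=n+kp+\sigma-1$.
\item[(C)] Let $2\le\sigma\le\lceil k/2\rceil$ and $g_{k-1}=n+(k-1)p+\ell$ with $\sigma-1\le\ell\le\lceil (k-1)/2\rceil$. Write $k-1=\mu\ell+\alpha$ with $0\le\alpha<\ell$, and put
\[
r_k=t+k-\ell-q-1,\qquad r=\tfrac{\mu-1}{\mu}(t+k-\alpha)+\alpha\mu .
\]
Then $g_k=n+kp+\ell+1$ if $r_k\le r$, and $g_k=n+kp+\ell$ otherwise.
\end{itemize}

This statement cannot be proved as it stands, because \emph{(B) and (C) are false}. Take $k=3$ and $n=2m-4$, so that $t=2$, $p=m-3$ and $\sigma=3$. Then (B) gives $g_3=5m-11$. Now form a chain of five cliques of orders
\[
m-2,\quad m-1,\quad m-1,\quad m-1,\quad m-2,
\]
in which consecutive cliques share one vertex and the four shared vertices are distinct. This graph has $5m-11$ vertices and no $C_m$. An independent triple dominates three of the cliques. Each clique has $m-3$ unshared vertices, so the triple has at most $2(m-3)+1=n-1$ common non-neighbors. Hence $g_3>5m-11$. Counterexamples to both branches of (C) are given in Section \ref{conc}.

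The correct formula has to allow cliques of different orders, glued along any forest.

\begin{definition}
Let $F$ be a forest with weights $w:V(F)\to\{1,\dots,\sigma-1\}$. For $J\subseteq V(F)$ put
\[
f(J)=\sum_{i\in J}w(i)-e(F[J]).
\]
Call $F$ a $(k,h)$-forest if it has $t+k$ vertices, $f(V(F))=q+h$, and $f(J)\ge h$ for every $k$-set $J$. Let $h_k$ be the largest $h$ for which a $(k,h)$-forest exists.
\end{definition}

Thus $h_k$ is a maximum over a finite set, and it depends only on $t,k,q,\sigma$.

\begin{theorem}\label{main}
Let $t\ge2$ and $k\ge1$, let $m\ge10^5(t+k)^2$ be even, and let $n$ satisfy (\ref{par}). Then
\[
g_k=\max\{(t+k-1)(m-1)+1,\ n+kp+h_k\}.
\]
\end{theorem}

If $\sigma\le k$, the second term is the larger one, since then $n+kp>(t+k)(m-k)>(t+k-1)(m-1)$.

\begin{theorem}\label{values}
Let $d=\lceil (t+1)/(q+1)\rceil$, so that $d\ge2$.

\smallskip
(i) If $\sigma>k$, then $h_k=k$.

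\smallskip
(ii) If $\sigma\le k$, then $\sigma-1\le h_k\le\max\{\sigma-1,\,k+2-d\}$. If in addition $k\ge3$ and $\sigma\ge\lceil k/2\rceil+1$, then $h_k=k$ if and only if $d=2$.

\smallskip
(iii) If $\sigma=2$, then $h_k=\lceil k/d\rceil$.
\end{theorem}

{\em Remark.} Part (i) gives (A) under a weaker assumption on $m$. Parts (i) and (iii) give the values of $g_1$ and $g_2$ found in \cite{ALPZ,HLLNP}. By (ii), the value in (B) is right when $d\ge k-\sigma+3$, and wrong when $d=2$, that is, when $t\le 2q+1$. For $3\le\sigma<k$, Theorem \ref{main} is exact, but we do not have a closed expression for $h_k$ in general.

\medskip
For $k=3$, Theorem \ref{values} covers every case.

\begin{corollary}
We have $h_3=\min\{3,\sigma\}$ if $t\le2q+1$, and $h_3=\min\{3,\sigma-1\}$ otherwise.
\end{corollary}

Our proof keeps the decomposition idea of \cite{ALPZ} and, as in \cite{LS}, obtains a minimum degree bound by induction on $k$. It is simpler in three respects. One argument, starting from the trivial case $k=0$, treats all values of $\sigma$. The analysis of duplication numbers and rates in \cite{LS} is replaced by deleting leaves of a forest. Finally, two short counting arguments replace the theorem of Gould, Haxell, and Scott \cite{GHS}, which was the source of the exponent $9$.

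\medskip\noindent
{\bf Notation.} We write $|G|$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$. The closed neighborhood of $v$ is $N[v]$, and $\deg(v,U)$ is the number of neighbors of $v$ in $U$. An \emph{arc} of a cycle is a subpath of it. Let $[s]=\{1,\dots,s\}$.

\medskip
Section \ref{low} contains the constructions, and Section \ref{use} the lemmas on cycles. Section \ref{prop} describes Ramsey graphs and $(k,h)$-forests. The upper bounds are proved in Section \ref{up}.

\section{Constructions of the lower bounds}\label{low}

We begin with Theorem \ref{main}. The disjoint union of $t+k-1$ copies of $K_{m-1}$ has no $C_m$, and each independent $k$-set in it has $(t-1)(m-1)\le n-1$ common non-neighbors. So $g_k>(t+k-1)(m-1)$.

Next let $F$ be a $(k,h)$-forest. Take a clique $Q_i$ of order $p+w(i)\le m-1$ for each $i\in V(F)$. For each edge $ij$, identify a vertex of $Q_i$ with a vertex of $Q_j$, using different vertices for different edges. This is possible since $p\ge m/2-1\ge t+k$. Every cycle lies in one clique, so there is no $C_m$. Moreover,
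\[
\Big|\bigcup_{i\in J}Q_i\Big|=p|J|+f(J)\qquad\text{for all }J\subseteq V(F).
\]
In particular, the graph has $(t+k)p+q+h=n-1+kp+h$ vertices. An independent $k$-set dominates $k$ different cliques, which cover at least $kp+h$ vertices. It therefore has at most $n-1$ common non-neighbors. Hence $g_k\ge n+kp+h_k$.

\medskip
The lower bounds in Theorem \ref{values} come from three forests. The first is the construction used in \cite{LS} for (A) and (B), and the third is a variant of the clusters used there for (C). Every weight not specified below equals $1$.

\smallskip
(i) Let $h=\min\{k,\sigma-1\}$. Take $q$ isolated vertices and a star on $t+k-q$ vertices whose center has weight $h$. Then $f(V(F))=q+h$. A $k$-set $J$ has $f(J)\ge h$ if it contains the center, and $f(J)=k$ otherwise. Thus $h_k\ge\min\{k,\sigma-1\}\ge1$.

\smallskip
(ii) Let $k\ge3$, $\sigma\ge\lceil k/2\rceil+1$ and $d=2$. Take a center of weight $\lceil k/2\rceil$. Attach to it $\lfloor k/2\rfloor+t-q-1$ \emph{legs}, each consisting of a neighbor of weight $2$ followed by a leaf. Add $2q+1-t$ isolated vertices. If $k$ is odd, also attach one leaf to the center. There are $t+k$ vertices, and $f(V(F))=q+k$.

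A $k$-set $J$ avoiding the center has $f(J)\ge|J|=k$. If $J$ contains the center, then at least $2\lfloor k/2\rfloor-1$ of its vertices lie in legs or are isolated in $F$. So $J$ meets at least $\lfloor k/2\rfloor$ of the legs and isolated vertices, and each of these adds at least $1$ to $f(J)$. Hence $f(J)\ge\lceil k/2\rceil+\lfloor k/2\rfloor=k$. Thus $h_k\ge k$.

\smallskip
(iii) Let $h=\lceil k/d\rceil$. Split $t+k$ vertices into $q+h$ trees whose orders differ by at most one. Here $f(J)$ is the number of components of $F[J]$. Suppose a $k$-set meets at most $h-1$ trees. Since $k>(h-1)d$, one of them has more than $d$ vertices, so every tree has at least $d$ vertices. The trees missed by the set then contain at least $(q+1)d>t$ vertices, which is impossible. Thus $h_k\ge\lceil k/d\rceil$.

\section{Useful lemmas}\label{use}

We quote two results. The first is a special case of P\'osa's degree condition.

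\begin{lemma}[P\'osa \cite{Posa}]\label{posa}
Let $H$ be a graph with $\delta(H)\ge\rho\ge2$. If fewer than $\rho$ vertices have degree less than $|H|/2$, then $H$ is Hamiltonian.
\end{lemma}

\begin{lemma}[Voss and Zuluaga \cite{VZ}]\label{vz}
Let $\rho\ge3$ be an integer. A $2$-connected graph $H$ with $\delta(H)\ge\rho$ and $|H|\ge2\rho$ has an even cycle of length at least $2\rho$.
\end{lemma}

In the next three lemmas, $L$ is a positive integer, $m\ge10^5L^2$ is even, and $G$ is a graph with
\begin{equation}\label{hyp}
C_m\not\subseteq G,\qquad |G|\le Lm,\qquad \delta(G)\ge0.65m .
\end{equation}
We first exclude long even cycles. The plan of shortening a cycle coarsely and then adjusting its length finely is in the spirit of \cite{GHS}.

\begin{lemma}\label{short}
Let $C$ be an even cycle of $G$ with $|C|\ge m$, and let $S$ be an arc of $C$ with at most $m/10$ vertices. Then $S$ is an arc of an even cycle $C'$ with $|C|-16L\le|C'|<|C|$.
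\end{lemma}

\begin{proof}
List the vertices of $C$ in order as $u_0,u_1,\dots$, ending with $S$. For $a\in\{0,4,\dots,8L\}$, at least $m/2$ edges join $u_a$ to vertices outside $S\cup\{u_0,\dots,u_{8L}\}$. Give each such edge a label from $V(G)$: an edge $u_ax$ with $x\notin C$ gets the label $x$, and an edge $u_au_j$ gets the label $u_{j-a}$. Edges at the same $u_a$ get different labels. Since $(2L+1)m/2>|G|$, some label occurs at both $u_a$ and $u_b$ with $a<b$.

If this label is $x\notin C$, replace the arc $u_a\cdots u_b$ by $u_axu_b$. Otherwise there are edges $u_au_j$ and $u_bu_{j'}$ with $j>b$ and $j'=j+b-a$, and we replace the arc $u_a\cdots u_{j'}$ by $u_au_ju_{j-1}\cdots u_bu_{j'}$. The length drops by $b-a-2$ or by $2(b-a-1)$, respectively. Both are even numbers between $2$ and $16L$, and $S$ is untouched.
\end{proof}

\begin{lemma}\label{long}
$G$ has no even cycle of length at least $1.1m$.
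\end{lemma}

\begin{proof}
Otherwise, repeated use of Lemma \ref{short} gives an even cycle $C=u_0u_1\cdots u_{m+D-1}$ with $m/50\le D\le m/25$. Call a vertex of $C$ \emph{rich} if it has at least $m/10$ neighbors outside $C$.

Of any two consecutive vertices, say $u_0$ and $u_1$, one is rich. This follows from Bondy's count of crossing chords \cite{Bondy}. For $2\le j\le m-2$, the pairs $u_0u_j$ and $u_1u_{j+D+1}$ are not both edges, since otherwise
\[
u_0u_ju_{j-1}\cdots u_1u_{j+D+1}\cdots u_{m+D-1}u_0
\]
is a $C_m$. Hence $\deg(u_0,C)+\deg(u_1,C)\le2(m+D-1)-(m-3)\le1.1m$. So one of the two has at most $0.55m$ neighbors on $C$, and it is rich.

Take an arc with $1280L^2\le D$ vertices, and cut it into $8L$ arcs with $160L$ vertices each. We modify these arcs in turn, using two new vertices outside $C$ each time. The current arc contains a set $A$ of $40L$ rich vertices whose indices have the same parity. Let $Y$ be the set of vertices outside $C$ that have not yet been used. Then
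\[
\sum_{y\in Y}\binom{\deg(y,A)}3\ge\sum_{y\in Y}(\deg(y,A)-2)\ge40L\Big(\frac m{10}-16L\Big)-2Lm\ge Lm>\binom{40L}3 .
\]
So three vertices $u,u',u''\in A$, in this order along the arc, have two common neighbors $x,y\in Y$. The arc from $u$ to $u''$ has even length at least $4$. Replace it by $uxu'yu''$. This new path can later be shortened by exactly $2$, to $uxu''$.

We obtain an even cycle of length at least $m$, in which all $8L$ new paths lie in an arc $S$ with at most $1280L^2\le m/10$ vertices. Apply Lemma \ref{short} with this $S$ until the length is $m+2i$ with $0\le i<8L$. Shortening $i$ of the new paths now gives a $C_m$, a contradiction.
\end{proof}

\section{Properties of the Ramsey graphs and the forests}\label{prop}

The following decomposition is due, for larger $m$, to Allen et al.\ \cite{ALPZ}, and it is also used in \cite{HLLNP,LS}. We give a full proof along their lines.

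\begin{lemma}\label{cover}
If $G$ satisfies (\ref{hyp}), then $V(G)=U_1\cup\dots\cup U_s$, where

\smallskip
(i) there is an independent $s$-set $\{v_1,\dots,v_s\}$ with $N[v_i]\subseteq U_i$ for all $i$;

\smallskip
(ii) $|U_i|\le m-1$ for all $i$;

\smallskip
(iii) each $U_i$ has at most one vertex in $U_1\cup\dots\cup U_{i-1}$.
\end{lemma}

\begin{proof}
Choose a largest set $X$ such that $|X|\le2L$ and $G-X$ has more than $|X|$ components; the empty set qualifies. Let $V_1,\dots,V_s$ be the vertex sets of these components. Each $G[V_i]$ has minimum degree at least $0.64m$, so $|X|<s<2L$. By the maximality of $X$, each $G[V_i]$ is $2$-connected. Lemma \ref{vz} with $\rho=\lceil0.55m\rceil$ and Lemma \ref{long} give $|V_i|\le1.11m$. Put
\[
U_i=V_i\cup\{x\in X:\deg(x,V_i)\ge2L\}.
\]
These sets cover $V(G)$, since an uncovered vertex would have degree less than $4L^2+2L$.

(i) At most $4L^2$ vertices of $V_i$ have a neighbor in $X\setminus U_i$. Let $v_i$ be any other vertex of $V_i$.

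(ii) If $|U_i|\ge m$, choose an $m$-set $Z\subseteq U_i$ that contains $V_i$ or is contained in it. In $G[Z]$, the vertices of $V_i$ have degree at least $0.64m-0.11m>m/2$. There are fewer than $2L$ other vertices, and each has degree at least $2L$. By Lemma \ref{posa}, $G[Z]$ contains a $C_m$, a contradiction.

(iii) Join $x\in X$ to $i\in[s]$ whenever $x\in U_i$. Suppose this auxiliary graph has a cycle, say $x_1,1,x_2,2,\dots,x_a,a,x_{a+1}=x_1$ with $a\ge2$. Choose distinct $y_i,z_i\in V_i$ adjacent to $x_i$ and $x_{i+1}$, respectively. Then $G[V_i]$ has a Hamiltonian path from $y_i$ to $z_i$, even after any one other vertex is deleted. To see this, add a new vertex adjacent only to $y_i$ and $z_i$, and apply Lemma \ref{posa} with $\rho=2$. Join these paths through $x_1,\dots,x_a$, omitting one vertex of $V_1$ if parity requires it. The result is an even cycle of length at least $|V_1|+|V_2|>1.1m$, contrary to Lemma \ref{long}.

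So the auxiliary graph is a forest. Root each of its trees at an element of $[s]$, and renumber $[s]$ by nondecreasing depth. Then the only vertex that $U_i$ can share with an earlier set is the parent of $i$.
\end{proof}

We need just one lemma on forests.

\begin{lemma}\label{forest}
Let $F$ be a $(k,h)$-forest and $J\subseteq V(F)$. If $f(J)<h$, then $|J|-f(J)\le k-h$. Moreover, $h_k\le k$ and $h_k\le h_{k+1}$.
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most one in $F[J]$ does not increase $f(J)$. Hence
\begin{equation}\label{big}
f(J)\ge h\qquad\text{whenever }|J|\ge k.
\end{equation}

We claim that if $|J|<k$, then some $v\notin J$ has $f(J\cup\{v\})\le f(J)+1$. Otherwise $w(v)-\deg(v,J)\ge2$ for all $v\notin J$. Start with $S=V(F)$, and $t$ times delete from $S$ a vertex of degree at most one in $F[S\setminus J]$. Each deletion lowers $f(S)$ by at least $1$. We reach a $k$-set with $f(S)\le q+h-t<h$, a contradiction.

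Now let $f(J)<h$. Then $|J|<k$ by (\ref{big}), and the claim lets us extend $J$ to a $k$-set $J'$ with $h\le f(J')\le f(J)+k-|J|$. This is the first assertion. Taking $J=\emptyset$ and $h=h_k\ge1$ gives $h_k\le k$.

Finally, attach a new leaf of weight $1$ to $F$. This leaves $f(V(F))$ unchanged, and adding the new leaf to a set never lowers $f$. By (\ref{big}), the result is a $(k+1,h)$-forest.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{values}}\label{up}

After Section \ref{low}, only the upper bounds remain.

\subsection{The upper bound for Theorem \ref{main}}

Put $h_0=0$ and $N_j=\max\{(t+j-1)(m-1)+1,\ n+jp+h_j\}$ for $j\ge0$. Since $n\le t(p+1)$ and $h_j\le j$,
\begin{equation}\label{size}
n+jp+h_j\le(t+j)(p+1)\le(t+j)(m-1).
\end{equation}
We prove $g_k\le N_k$ by induction on $k$. As $B_n^{(0)}$ consists of $n$ isolated vertices, $g_0=n=N_0$.

Let $k\ge1$, and suppose that $G$ is a $(C_m,B_n^{(k)})$-Ramsey graph on $N_k$ vertices. Put $L=t+k$ and $\delta=\delta(G)$. By (\ref{size}), $|G|\le Lm$. The non-neighbors of any vertex induce a $(C_m,B_n^{(k-1)})$-Ramsey graph, so
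\[
\delta\ge N_k-N_{k-1}.
\]
If $N_{k-1}=(L-2)(m-1)+1$, then $\delta\ge m-1$, contrary to Lemma \ref{cover}(i) and (ii). So $N_{k-1}=n+(k-1)p+h_{k-1}$. From $h_k\ge h_{k-1}$ and from (\ref{size}), respectively, we get
\[
\delta\ge p\qquad\text{and}\qquad \delta\ge(L-1)(m-p-2)+1\ge2m-2p-3.
\]
Hence $3\delta\ge2m-3$, and (\ref{hyp}) holds. Take $U_1,\dots,U_s$ and $v_1,\dots,v_s$ from Lemma \ref{cover}. Since $N_k>(L-1)(m-1)$, we have $s\ge L$. On the other hand,
\[
s\delta\le\sum_{i=1}^s(|U_i|-1)\le N_k\le N_{k-1}+\delta\le(L-1)(\delta+1)+\delta<(L+1)\delta .
\]
Thus $s=L=t+k$.

Define a forest $F$ on $[s]$ as follows. Whenever $U_i$ meets an earlier set, join $i$ to one $j<i$ with $U_i\cap U_j\ne\emptyset$. Put $w(i)=|U_i|-p$. This lies between $1$ and $\sigma-1$, because $p+1\le\delta+1\le|U_i|\le m-1$. Adding the sets in order and using Lemma \ref{cover}(iii), we find
\[
N_k=sp+f([s]),\qquad\text{and}\qquad\Big|\bigcup_{i\in J}U_i\Big|\le p|J|+f(J)\quad\text{for all }J\subseteq[s].
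\]
Write $f([s])=q+h$, so that $N_k=n-1+kp+h$. For a $k$-set $J$, every vertex outside $\bigcup_{i\in J}U_i$ is a common non-neighbor of the independent set $\{v_i:i\in J\}$. Therefore $N_k-kp-f(J)\le n-1$, that is, $f(J)\ge h$. So $F$ is a $(k,h)$-forest, and $N_k\le n-1+kp+h_k$. This contradicts the definition of $N_k$. \hfill$\Box$

\subsection{The upper bounds for Theorem \ref{values}}

Let $F$ be a $(k,h)$-forest with $h=h_k$. Lemma \ref{forest} gives $h\le k$, which proves (i).

\medskip
(ii) Suppose $h\ge\sigma$. We show that $h\le k+2-d$; in particular, $h=k$ forces $d=2$.

Root every tree of $F$, and cut the edge from each non-root vertex of weight at least $2$ to its parent. Call the resulting subtrees \emph{pieces}. In a piece $P$, all vertices except the top one have weight $1$. So $f(P)$ is the weight of the top vertex, and $f(P)\le\sigma-1<h$. By Lemma \ref{forest}, $|P|-f(P)\le k-h$.

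Start with $J=V(F)$, and remove pieces in order of nonincreasing depth of their top vertices until $f(J)<h$. Removing $P$ lowers $f(J)$ by $f(P)$ if its top vertex is a root, and by $f(P)-1$ otherwise. In both cases $f(J)$ drops by at least $1$, and $|J|-f(J)$ drops by at most $k-h+1$. So there are at most $q+1$ steps. Applying Lemma \ref{forest} to the final set gives
\[
(t+k)-(q+h)\le(k-h)+(q+1)(k-h+1).
\]
This says that $t+1\le(q+1)(k-h+2)$, so $d\le k-h+2$.

\medskip
(iii) All weights are $1$, so $F$ has $q+h$ components. We may assume $h\ge2$. By (\ref{big}), the $h-1$ largest components have at most $k-1$ vertices in total. The other $q+1$ components then have at least $t+1$ vertices in total, so one of them has at least $d$. Hence $(h-1)d\le k-1$, that is, $h\le\lceil k/d\rceil$. \hfill$\Box$

\section{Concluding remarks}\label{conc}

\noindent
$\bullet$ \emph{The first branch of (C) fails.} Let $k=6$ and $n=2m-3$, so that $t=2$, $q=0$, $\sigma=2$ and $d=3$. Theorem \ref{values}(iii) gives $h_5=h_6=2$. In (C) we have $\ell=\mu=2$, $\alpha=1$ and $r_6=5\le r=11/2$, which would give $h_6=3$.

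For $\sigma=2$, the recursion becomes correct if $r$ is replaced by
\[
r-\alpha(\mu-1)=t+k-\ell-\frac{t+1}{\mu}.
\]
Indeed, $r_k$ is at most this number exactly when $d\le\mu$. For $\ell=\lceil (k-1)/d\rceil$, this happens exactly when $\lceil k/d\rceil=\ell+1$.

\medskip\noindent
$\bullet$ \emph{The second branch of (C) fails}, even with this change. Let $k=5$ and $n=3m-8$, so that $t=3$, $q=0$, $\sigma=3$ and $d=4$. Theorem \ref{values}(ii) gives $h_4=2$. In (C) we have $\ell=\mu=2$, $\alpha=0$ and $r_5=5>r=4$, which would give $h_5=2$.

Now take two adjacent vertices of weight $2$, and attach three leaves of weight $1$ to each. Here $f(J)$ is the number of vertices of weight $2$ in $J$ plus the number of components of $F[J]$. So $f(V(F))=3$, and $f(J)\ge3$ for every $5$-set $J$. Hence $h_5\ge3$.

This example and the one in the introduction escape the argument of \cite{LS} at Claim 5.1 there. Shrinking all the sets $U_i$ to size $p+1$ does not preserve the lower bound on the union of $k$ of them.

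\medskip\noindent
$\bullet$ For fixed $k$, Theorem \ref{main} covers all even $m$ with $cn^{2/3}\le m\le n$, for a suitable constant $c=c(k)$. The closing remarks of \cite{LS} reach $m=\Omega(n^{7/8})$. We leave open how much further $m$ can be lowered, and whether $h_k$ has a closed form for $3\le\sigma<k$.

\end{document}
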